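\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{Inequalities between densities of 4-vertex graphs are undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S_k$ be the set of all limits of the vectors that list the densities of the
$k$-vertex graphs in graphs of growing order.
The projections of $S_3$ to the coordinate planes were described explicitly by
Huang, Linial, Naves, Peled and Sudakov and by Glebov, Grzesik, Hu, Hubai, Kr\'al' and Volec.
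We show that $S_4$ has no description of this kind: no algorithm decides whether a given
polynomial with integer coefficients is non-negative on $S_4$.
In particular, the undecidability theorem of Hatami and Norine holds already
for graphs whose components have at most four vertices.
\end{abstract}

\section{Introduction}

Much of extremal graph theory asks which values the densities of a few small subgraphs can take
at the same time. For two densities, there are several complete answers.
The largest density of $K_r$ at a given edge density follows from the
Kruskal--Katona theorem~\cite{katona,kruskal}, and the smallest was found by
Razborov~\cite{razborov} for $r=3$, by Nikiforov~\cite{nikiforov} for $r=4$, and
by Reiher~\cite{reiher} for all $r$.
Progress in higher dimensions has been slower. For instance, the lower boundary of the region
formed by the densities of an edge and two cliques was found only recently,
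by Blekherman and Raymond~\cite{br}.

There is also a general obstacle.
Hatami and Norine~\cite{hn} proved that the validity of linear inequalities between subgraph densities
is undecidable. They also showed that density regions can have nowhere differentiable
pieces of boundary~\cite{hn2}, and undecidability has since been established for
weighted graphs~\cite{brw}, tournaments~\cite{clmw} and hypergraph Tur\'an problems~\cite{ll}.
However, the graphs in the reduction of~\cite{hn} are large: they have a vertex for each unknown of
a Diophantine equation, and further vertices for the factors of its monomials.
So the theorem does not apply to the small graphs that most work in the area deals with.
Questions on $4$-vertex graphs can certainly be hard. A well-known one, posed by
Erd\H os~\cite{erdos}, asks for the least possible sum of the densities of $K_4$ and $\overline{K_4}$;
the value that he conjectured was refuted by Thomason~\cite{thomason}.
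We show that four vertices are in fact enough for undecidability.

Let us fix some notation.
For a $k$-vertex graph $H$, the density $d(H,G)$ is the fraction of $k$-element sets of vertices of $G$
that induce a copy of $H$. We write $S_k$ for the set of all limits of the vectors
$(d(H,G_n))_H$, where $H$ runs through the $k$-vertex graphs and the order of $G_n$ tends to infinity.
This set is known as the $k$-local profile. There are eleven $4$-vertex graphs, so $S_4\subseteq\RR^{11}$.

Huang, Linial, Naves, Peled and Sudakov~\cite{hlnps} found the projection of $S_3$ to the
plane of $K_3$ and $\overline{K_3}$. They named the description of $S_3$ as a challenge,
and that of the sets $S_k$ with $k>3$ as an apparently harder one.
Glebov, Grzesik, Hu, Hubai, Kr\'al' and Volec~\cite{gghhkv} then found the projections of $S_3$ to all other
coordinate planes. Each of these regions is made up of semialgebraic pieces indexed by
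at most one integer parameter, which is the number of parts of a complete multipartite graph.
Consequently, polynomial inequalities between any two $3$-vertex densities can be decided by an algorithm.

Our main result, Theorem~\ref{thm-main}, shows that this program cannot be carried out for $S_4$.
It says that
\begin{quote}\em
for every recursively enumerable set $U\subseteq\NN$, there are integer polynomials $P_0$, $P_1$ and $P_2$
in eleven variables such that, for every $u\in\NN$, the polynomial $P_0+uP_1+u^2P_2$ is non-negative on $S_4$
if and only if $u\notin U$.
\end{quote}
Hence polynomial inequalities between $4$-vertex densities are undecidable, and they are as hard as
inequalities between densities of graphs of arbitrary order.

The difficulty is a lack of room. Hatami and Norine store each unknown of an equation in the edge density
of one part of a graph, and they use the triangle density of that part to certify that the unknown is an integer.
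The set $S_4$ has dimension nine~\cite{els}, which is far too little for this.
We instead store any number of unknowns in two densities.
We prove that, for suitable degrees, the regular cographs with the most four-cycles are described by the
Euclidean algorithm, and that each step of the algorithm leaves one integer to be chosen freely.
These integers appear as digits of the densities of $K_3$ and $K_4$.
A second extremal argument certifies that the base of the expansion is an integer.

Several ingredients have precedents.
We follow~\cite{hn} in reducing from Hilbert's tenth problem and in obtaining integers from
equality cases of extremal inequalities.
Packing many unknowns into the digits of one number is a technique of Matiyasevich and Jones, see~\cite{jones}.
Regular limits of cographs, including ones with irrational edge density, were studied by
Lov\'asz and Szegedy~\cite{ls11} in connection with finite forcibility.
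One step of our recursive construction, equal cliques together with a remainder of the same degree,
is the complement of the pattern used by Lo~\cite{lo}, which also appears in~\cite{gghhkv}.

Sections~\ref{sec-limits} and~\ref{sec-tools} contain the notation and the two external results that we need.
The extremal problem is solved in Section~\ref{sec-cycles}, and the reduction is carried out in
Section~\ref{sec-digits}. No step of the proof relies on a computer.
In Section~\ref{sec-concl}, we derive some consequences and discuss what remains unsettled.

\section{Graph limits and cographs}
\label{sec-limits}

We use the language of graph limits, for which~\cite{lovasz} is the standard reference.
It is convenient to let the underlying set have any finite measure.
A {\em kernel} is a symmetric measurable function $W:\Omega^2\to[0,1]$, where $\Omega\subseteq\RR$ has finite positive
measure. This measure is the {\em size} of $W$ and is denoted by $|W|$. Null sets are ignored throughout.
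The {\em degree} of a point $v$ is $d_W(v)=\int W(v,w)\dd w$. For a graph $H$, we set
$$t(H,W)=\int_{\Omega^{V(H)}}\prod_{ij\in E(H)}W(v_i,v_j)\prod_{i\in V(H)}\mathrm{d}v_i\,,$$
and we use the same formula for functions that take negative values.

A {\em graphon} is a kernel of size one. If $W$ is a graphon, then $d(H,W)$ is the probability of getting a copy of $H$
when $|V(H)|$ points are sampled uniformly and each pair $v,w$ is joined with probability $W(v,w)$.
The set $S_k$ consists exactly of the vectors $(d(H,W))_H$ given by graphons~\cite{ls06}.
For every $H$ with at most four vertices, $t(H,W)$ is a rational linear combination of the eleven $4$-vertex densities of $W$.
Conversely, each of these densities is an integer linear combination of such numbers $t(H,W)$.

The {\em complement} of $W$ is $\overline W=1-W$.
The {\em disjoint union} and the {\em join} of two kernels are obtained by placing them on disjoint sets and
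using the value $0$ and $1$, respectively, between the two sets.
We write $\lambda*W$ for the kernel obtained by stretching the underlying set by a factor $\lambda$.
This multiplies degrees by $\lambda$ and $t(H,W)$ by $\lambda^{|V(H)|}$.

Let $P_4$ be the path with four vertices. We will use the following parameters of a kernel:
\begin{align*}
M_j(W)&=t(K_{1,j},W)=\int d_W(v)^j\dd v\qquad\mbox{for $j=1,2,3$,}\\
\nu(W)&=t(K_{1,3},W)-t(P_4,W)=\frac12\int W(v,w)\,(d_W(v)-d_W(w))^2\dd v\dd w\,,\\
\delta(W)&=t(P_4,W)-t(C_4,W)\,,\\
\Sigma(W)&=t\left(C_4,\;W-t(K_2,W)/|W|^2\right).
\end{align*}
The parameter $\delta$ is non-negative and additive over disjoint unions, and $\Sigma(\overline W)=\Sigma(W)$.

A {\em cographon} is a kernel built from the constant kernels $0$ and $1$ by finitely many disjoint unions and joins.
This class is closed under complementation, stretching, and restriction to subsets.
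Every cographon is a disjoint union of finitely many {\em pieces}, each of which is constant or is a join of two kernels.
A {\em clique} is a kernel equal to $1$. A {\em biclique of degree $r$} is the join of two zero kernels of size $r$.

We next introduce a notation for errors.
In Section~\ref{sec-cycles}, all objects are terms of sequences along which a real parameter $N$ tends to infinity,
and all kernels have size bounded by a power of $N$. The index of the sequence is suppressed.
A quantity is {\em negligible} if it is $O(N^{-c})$ for every fixed $c$.
Roots of negligible quantities are negligible, and so are their products with powers of $N$.
We write $x\simeq y$ if $x-y$ is negligible, and $x\preceq y$ if $(x-y)^+=\max\{x-y,0\}$ is negligible.
Case distinctions are made by splitting the sequence into finitely many subsequences.
When we apply an estimate to many pieces of a kernel, the error is uniform, because the estimate
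can be applied to the worst piece in each term of the sequence.
The number of errors that we add up is always bounded by a power of $N$.

For kernels, $W\simeq W'$ means that $t(H,W)\simeq t(H,W')$ for every graph $H$ with at most four vertices.
This holds if $W'$ is obtained from $W$ by changing values on a set of negligible measure, or by adding or deleting
a set of points of negligible measure. The relation is preserved by complementation, by stretching by a polynomially
bounded factor, and by disjoint unions.
Finally, for $r,b\ge0$, a kernel $W$ is {\em nearly $(r,b)$-regular} if $|W|\simeq r+b$ and
$\sup_v|d_W(v)-r|$ is negligible. Its complement is then nearly $(b,r)$-regular.

\begin{proposition}
\label{prop-regular}
If $W$ is nearly $(r,b)$-regular, then
$$t(C_4,W)\simeq r^4+\Sigma(W),\qquad \delta(W)\simeq r^3b-\Sigma(W)\qquad\mbox{and}\qquad\Sigma(W)\preceq rb^3.$$
If $|W|=r+b$ and all degrees are equal to $r$, then these relations hold without error terms.
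\end{proposition}

\begin{proof}
Write $W=\pi+W_0$, where $\pi=t(K_2,W)/|W|^2$, and expand $t(C_4,W)$.
The integral $\int W_0(v,w)\dd w$ is uniformly negligible. A term that uses $W_0$ on some but not all edges
has a vertex incident with exactly one such edge, so it is negligible. This gives the first relation.
The second follows since $t(P_4,W)\simeq(r+b)r^3$.
The third is the second applied to $\overline W$, as $\delta(\overline W)\ge0$.
In the regular case, all the neglected terms vanish.
\end{proof}

Among regular kernels of a given degree, cliques and bicliques have the most four-cycles per unit of size;
see~\cite{harangi} for the corresponding question in bounded degree graphs.
We need the following quantitative form of this simple fact.

\begin{proposition}
\label{prop-piece}
Let $Y$ be a piece of a cographon such that $\sup_v|d_Y(v)-1|$ is negligible.
Then $Y$ is nearly $(1,b)$-regular for some $b\in[0,1]$, and
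$$\delta(Y)\succeq\tfrac34\min\{b,1-b\}.$$
If $b\simeq0$, then $Y\simeq Y'$ for a clique $Y'$ of size one.
If $b\simeq1$, then $Y\simeq Y'$ for a biclique $Y'$ of degree one.
\end{proposition}

\begin{proof}
The piece $Y$ is a clique or a join. In a join, each side lies in the neighborhood of the points of the other side,
so each side has size $\preceq1$. Hence $1\preceq|Y|\preceq2$, which gives $b$.
By Proposition~\ref{prop-regular}, we have $\delta(Y)\succeq b-b^3\ge\frac34\min\{b,1-b\}$.
If $b\simeq0$, then $\overline Y$ has negligible degrees.
If $b\simeq1$, then $Y$ is a join whose two sides have size $\simeq1$, and so the degrees inside each side are negligible.
\end{proof}

\section{Induced paths and Diophantine equations}
\label{sec-tools}

We now recall the two results on which the proof depends.
A {\em cograph} is a graph with no induced $P_4$. By a theorem of Seinsche~\cite{seinsche}, these are
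the graphs built from single vertices by disjoint unions and joins.
So, if each vertex of an $n$-vertex cograph is replaced by a zero kernel of size $1/n$, the result is a cographon.
The removal lemma for $P_4$ holds with a polynomial bound;
this is Theorem~2.2 in the preprint version of~\cite{af}.

\begin{theorem}[Alon and Fox~\cite{af}]
\label{thm-af}
If an $n$-vertex graph has fewer than $(\varepsilon/100)^{16}n^4$ induced copies of $P_4$,
then it can be turned into a cograph by adding and deleting at most $\varepsilon n^2$ edges.
\end{theorem}

The second result is the negative solution of Hilbert's tenth problem.
We state it in the standard form obtained by introducing a new unknown for each intermediate sum and product
in a polynomial equation. The set $\NN$ includes zero.

\begin{theorem}[Davis, Putnam and Robinson~\cite{dpr}, Matiyasevich~\cite{matiyasevich}]
\label{thm-dprm}
For every recursively enumerable set $U\subseteq\NN$, there is a finite system of equations in unknowns
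$\xi_1,\ldots,\xi_s$, each of the form $\xi_i=u$, $\xi_i=1$, $\xi_i+\xi_j=\xi_k$ or $\xi_i\xi_j=\xi_k$,
that has a solution in $\NN$ if and only if $u\in U$.
\end{theorem}

\section{Four-cycles in cographs}
\label{sec-cycles}

In this section, we construct a family of graphons and show that it is singled out, in a stable way,
by conditions on $4$-vertex densities. We begin with some rational functions of a real variable $N$,
which is always assumed to be large.
Fix an integer $m\ge3$ and positive integers $e_1,\ldots,e_m$ with $e_1\ge9$.
Set $a_0=1$ and $a_i=N^{e_i}$ for $i=1,\ldots,m$. Set $x_m=\phi_m=0$ and, for $i=m,\ldots,1$,
\begin{equation}
x_{i-1}=\frac{1}{a_i+x_i}\qquad\mbox{and}\qquad\phi_{i-1}=x_{i-1}^4(a_i+\phi_i)\,.
\label{eq-xphi}
\end{equation}
By induction, $0\le\phi_i\le x_i^3$. We also have $x_i\le1/N$ and $x_0\le N^{-9}$.
For $i<m$, both $x_i$ and $\phi_i$ are bounded below by a fixed power of $1/N$.

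Let $r_0$ and $q$ be the solution of the linear system
\begin{equation}
Nq+(2+x_0)r_0=1\,,\qquad q+(1+x_0)r_0=\frac12-\frac1N\,.
\label{eq-sizes}
\end{equation}
Then $r_0=\frac12-\frac1{N-2}+O(x_0)$ and $q=(2+o(1))N^{-2}$.
Set $D=(1+x_0)r_0$, $\mu=D+r_0$, $r_{-1}=D$, and $r_{i+1}=x_ir_i$ for $i=0,\ldots,m$.
Then $r_{i-1}=a_ir_i+r_{i+1}$ and $r_{m+1}=0$.
So, for an integer $N$, the numbers $r_i$ are the remainders in the Euclidean algorithm started with $D$ and $r_0$.

Suppose now that $N$ is an integer. A {\em digit vector} is a vector $z=(z_0,\ldots,z_m)$ of non-negative integers
with $2z_i\le a_i$ for $i<m$ and $2z_m\le a_m+1$. Note that $z_0=0$.
Given $z$, we define cographons $X_m,\ldots,X_0$.
The kernel $X_m$ is the disjoint union of $z_m$ bicliques of degree $r_m$ and $a_m+1-2z_m$ cliques of size $r_m$.
For $i<m$, the kernel $X_i$ is the disjoint union of
\begin{itemize}
\item $z_i$ bicliques of degree $r_i$,
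\item $a_i-2z_i$ cliques of size $r_i$, and
\item the complement of $X_{i+1}$.
\end{itemize}
By induction, $X_i$ has size $r_i+r_{i-1}$ and all its degrees are equal to $r_i$.
Finally, let $W_{N,z}$ be the disjoint union of $\overline{X_0}$ and $N$ cliques of size $q$.
The kernel $\overline{X_0}$ has size $\mu$ and degree $D$, so $W_{N,z}$ is a graphon by (\ref{eq-sizes}).

The next proposition lists the densities of these graphons. Define
$$M_j^*=\mu D^j+Nq^{j+1}\qquad\mbox{and}\qquad\delta^*=r_0^4\left((1+x_0)^3-1-\phi_0\right).$$

\begin{proposition}
\label{prop-values}
The graphon $W=W_{N,z}$ satisfies $d(P_4,W)=\nu(W)=0$, $M_j(W)=M_j^*$ for $j=1,2,3$, and $\delta(W)=\delta^*$.
Moreover, there are $\tau_3,\tau_4\in\QQ(N)$, independent of $z$ and with $\tau_3=o(1)$, such that
\begin{align}
t(K_3,W)&=\tau_3+2\sum_{i=1}^m(-1)^iz_ir_i^3=\tau_3+O(N^{-18})\,,\label{eq-K3}\\
t(K_4,W)&=\tau_4+\sum_{i=1}^m(-1)^iz_i\left(8Dr_i^3-6r_i^4\right).\label{eq-K4}
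\end{align}
\end{proposition}

\begin{proof}
The claims on $d(P_4,W)$, $\nu(W)$ and $M_j(W)$ are immediate.
A clique of size $r$ contributes $r^4$ to $t(C_4,\cdot)$, and a biclique of degree $r$ contributes $2r^4$.
Proposition~\ref{prop-regular} and (\ref{eq-xphi}) therefore give $\Sigma(X_i)=r_i^4(a_i+\phi_i)$ by induction.
Hence $\delta(W)=\delta(\overline{X_0})=D^3r_0-r_0^4(1+\phi_0)=\delta^*$.

Let $\tau_3$ and $\tau_4$ be the values of $t(K_3,W)$ and $t(K_4,W)$ for $z=0$.
They are polynomials in $N$, $q$ and the numbers $a_i$ and $r_i$.
The kernel $\overline{X_0}$ is the join of $X_1$ and a zero kernel, and $X_1$ has degree $r_1=o(1)$. Thus $\tau_3=o(1)$.

Increasing $z_i$ by one changes $W$ only inside a set $Z$ of measure $2r_i$.
Since $X_i$ is complemented $i+1$ times in $W$, two cliques turn into a biclique if $i$ is odd, and the reverse happens if $i$ is even.
The degrees inside $Z$ remain equal to $r_i$, and all points of $Z$ have the same neighborhood outside $Z$,
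whose measure is $D-r_i$. So $t(K_3,W)$ changes by $(-1)^i\,2r_i^3$, and $t(K_4,W)$ changes by
$(-1)^i\left(2r_i^4+4(D-r_i)\cdot2r_i^3\right)$.
The error bound in (\ref{eq-K3}) holds because $z_ir_i\le1$ and $r_i\le N^{-9}$ for $i\ge1$.
\end{proof}

We will prove a converse of Proposition~\ref{prop-values} in two steps.
We first analyze regular cographons when $N$ is an integer.
We then treat arbitrary graphons and real $N$; the $N$ small cliques are there to force $N$ to be an integer.

\subsection{The regular case}

Set $f_m(x)=x^3$ and, for $i<m$,
$$f_i(x)=\phi_i\cdot\max\left\{(x/x_i)^2,(x/x_i)^4\right\}.$$

\begin{lemma}
\label{lm-euclid}
Let $N$ tend to infinity through integers, and let $i\in\{0,\ldots,m\}$.
\begin{enumerate}
\item[(a)] If $Y$ is a nearly $(1,x)$-regular cographon with $0\le x\le1$, then $\Sigma(Y)\preceq f_i(x)$.
\item[(b)] If $X$ is a nearly $(1,a_i+y)$-regular cographon with $0\le y\le1/10$, then
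$$\Sigma(X)\preceq a_i+\phi_i+\tfrac12(y-x_i)^+.$$
\item[(c)] If, in addition, $y\simeq x_i$ and $\Sigma(X)\simeq a_i+\phi_i$, then $X\simeq r_i^{-1}*X_i$ for some digit vector.
\end{enumerate}
\end{lemma}

\begin{proof}
We use downward induction on $i$. For $i=m$, statement (a) is contained in Proposition~\ref{prop-regular}.
Assume that (a) holds for $i$ and, if $i<m$, that (c) holds for $i+1$.
We prove (b) and (c) for $i$, and then (a) for $i-1$.

Let $Y_1,Y_2,\ldots$ be the pieces of $X$. By Proposition~\ref{prop-piece}, each $Y_j$ is nearly $(1,b_j)$-regular
with $b_j\in[0,1]$; in particular, there are at most $a_i+1$ pieces.
Call $Y_j$ {\em small} if $b_j\le1/2$ and {\em large} otherwise.
Let $k_1$ and $k_2$ be the numbers of small and large pieces, and set
$$s=\sum_{Y_j\ \mathrm{small}}b_j\qquad\mbox{and}\qquad s'=\sum_{Y_j\ \mathrm{large}}(1-b_j)\,.$$
Proposition~\ref{prop-regular} gives $\Sigma(X)\simeq a_i+y-\delta(X)$.
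So (b) holds if $\delta(X)\ge1/10$, and this case does not arise in (c).
We may thus assume that $\delta(X)<1/10$. Then $s+s'\le1/7$ by Proposition~\ref{prop-piece}.
Computing the size of $X$ in two ways, we get $a_i+1+y\simeq k_1+2k_2+s-s'$. Since $a_i$ is an integer,
\begin{equation}
k_1+2k_2=a_i+1\qquad\mbox{and}\qquad s\simeq y+s'.
\label{eq-count}
\end{equation}
We use $\delta(Y_j)\simeq b_j-\Sigma(Y_j)$ for the small pieces and $\delta(Y_j)\succeq\frac34(1-b_j)$ for the large ones.
Together with (\ref{eq-count}), this yields
\begin{equation}
\Sigma(X)\preceq a_i+\sum_{Y_j\ \mathrm{small}}\Sigma(Y_j)-\tfrac74s'.
\label{eq-split}
\end{equation}

We claim that the sum in (\ref{eq-split}) is $\preceq\phi_i+\frac12(s-x_i)^+$.
If $s\ge2x_i$, which is always so for $i=m$, then the sum is $\preceq\sum b_j^3\le s^3\le s/4\le(s-x_i)/2$.
If $s<2x_i$, we use (a). Since $f_i(x)/x$ is increasing, the sum is $\preceq f_i(s)$.
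The inequality $w^4\le1+15(w-1)$ for $w\in[1,2]$ shows that
$f_i(s)\le\phi_i+15\phi_i(s-x_i)^+/x_i$, and $15\phi_i/x_i\le15x_i^2\le1/2$. This proves the claim.
By (\ref{eq-count}) and (\ref{eq-split}), we obtain
$$\Sigma(X)\preceq a_i+\phi_i+\tfrac12(y-x_i)^+-\tfrac54s',$$
which implies (b).

Under the assumptions of (c), it follows that $s'\simeq0$, that $s\simeq x_i$, and that the sum in (\ref{eq-split}) is $\succeq\phi_i$.
By Proposition~\ref{prop-piece}, every large piece can be replaced by a biclique of degree one.
If $i=m$, then $s\simeq0$, every small piece can be replaced by a clique of size one, and (c) follows from (\ref{eq-count}).
Let $i<m$. Every small piece has $b_j\preceq x_i$, so (a) gives
$$\phi_i\preceq\frac{\phi_i}{x_i^2}\sum_{Y_j\ \mathrm{small}}b_j^2
\le\frac{\phi_i\,s}{x_i^2}\max_{Y_j\ \mathrm{small}}b_j\,.$$
Hence one small piece, say $Y_1$, has $b_1\simeq x_i$. All other small pieces have $b_j\simeq0$ and can be replaced
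by cliques of size one. There are $a_i-2k_2$ of them, and $\Sigma(Y_1)\simeq\phi_i$.
By (\ref{eq-xphi}), the cographon $x_i^{-1}*\overline{Y_1}$ is nearly $(1,a_{i+1}+x_{i+1})$-regular and
its parameter $\Sigma$ is $\simeq a_{i+1}+\phi_{i+1}$.
Statement (c) for $i+1$ gives $Y_1\simeq r_i^{-1}*\overline{X_{i+1}}$. So (c) holds for $i$ with $z_i=k_2$.

It remains to prove (a) for $i-1$, where $i\ge1$.
Since $\Sigma(Y)\preceq x^3$, we may assume that $x^3>f_{i-1}(x)$. By (\ref{eq-xphi}), this means that
$$a_i+\phi_i<\frac1x<\frac{(a_i+x_i)^2}{a_i+\phi_i}\le a_i+3x_i\,.$$
So $1/x=a_i+y$ with $0<y<1/10$, and (b) applied to $x^{-1}*\overline Y$ yields
$$\Sigma(Y)\preceq x^4\left(a_i+\phi_i+\tfrac12(y-x_i)^+\right)
=\phi_{i-1}\left(\frac{x}{x_{i-1}}\right)^4\left(1+\frac{(y-x_i)^+}{2(a_i+\phi_i)}\right).$$
If $y\le x_i$, the last factor is equal to one. If $y>x_i$, it is at most
$1+(y-x_i)/(a_i+x_i)=x_{i-1}/x\le(x_{i-1}/x)^2$. In both cases, $\Sigma(Y)\preceq f_{i-1}(x)$.
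\end{proof}

\subsection{The general case}

The next lemma reduces the analysis of graphons with small $d(P_4,W)$ and $\nu(W)$ to that of cographons with regular pieces.

\begin{lemma}
\label{lm-clean}
Let $W$ be a graphon with $d(P_4,W)\simeq0$ and $\nu(W)\simeq0$.
There are a cographon $W'\simeq W$ and a negligible $\varepsilon$ such that
the degrees in each piece of $W'$ differ by at most $\varepsilon$.
\end{lemma}

\begin{proof}
Take a graph with at least $e^N$ vertices whose $4$-vertex densities are within $e^{-N}$ of those of $W$.
By Theorem~\ref{thm-af}, it becomes a cograph after changing a negligible fraction of pairs.
So there is a cographon $W_1\simeq W$ of size one.
The number $\eta=\nu(W_1)^{1/6}+e^{-N}$ is negligible, and the Cauchy--Schwarz inequality gives
$$\int W_1(v,w)\,|d_{W_1}(v)-d_{W_1}(w)|\dd v\dd w\le2\eta^3.$$
Cut $\RR$ into intervals of length $\eta$ with a uniformly random shift, and divide the points into classes according to
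the interval that contains their degree. For some shift, the integral of $W_1$ over the pairs from different classes
is at most $2\eta^2$. Change $W_1$ to zero on these pairs.
The points whose degree dropped by more than $\eta$ have measure at most $2\eta$; delete them.
The resulting kernel $W'$ is a disjoint union of restrictions of $W_1$, so it is a cographon, and $W'\simeq W$.
The degrees within each class differ by at most $4\eta$.
\end{proof}

We can now prove the converse of Proposition~\ref{prop-values}. It is essential that $N$ is not assumed to be an integer.

\begin{lemma}
\label{lm-rigid}
For every $c>0$, the following holds for all sufficiently large $K$.
Let $N\ge K$ be a real number, and let $W$ be a graphon such that $|t(K_3,W)-\tau_3|\le N^{-7}$ and each of the six numbers
\begin{equation}
d(P_4,W),\qquad\nu(W),\qquad M_j(W)-M_j^*\ \ (j=1,2,3),\qquad\delta(W)-\delta^*
\label{eq-six}
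\end{equation}
has absolute value at most $N^{-K}$. Then there are an integer $n$ and a digit vector $z$ for $n$ such that
$|N-n|\le N^{-c}$ and $|t(H,W)-t(H,W_{n,z})|\le N^{-c}$ for $H\in\{K_3,K_4\}$.
\end{lemma}

\begin{proof}
If the lemma fails for some $c$, there is a sequence of counterexamples along which $N$ tends to infinity and
the numbers (\ref{eq-six}) are negligible. To get a contradiction, it is enough to find $n$ and $z$
with $N\simeq n$ and $W\simeq W_{n,z}$.
We replace $W$ by the cographon from Lemma~\ref{lm-clean}, and we write $d$ for its degree function.
Unless another argument is shown, the rational functions defined above are evaluated at $N$.

We first find the large piece of $W$.
Since $M_1^*=1/2+o(1)$ and $M_2^*=1/4+o(1)$, all points outside a set of measure $o(1)$ have degree $1/2+o(1)$.
A piece that contains such a point has size at least $1/2-o(1)$.
If there were two such pieces, both would be cliques of size $1/2$ up to an error $o(1)$, and
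$t(K_3,W)$ would be $1/4+o(1)$. This is impossible as $\tau_3=o(1)$.
So there is exactly one such piece $Y$. It is nearly $(r,b)$-regular, where $r$ and $b$ are $1/2+o(1)$ and $r+b=|Y|$.
Let $R$ be the union of the other pieces. Its size is $o(1)$, and so are all its degrees. Set
$$V=\int_R(d-q)^2,\qquad E=V+\delta(R)\qquad\mbox{and}\qquad y=\frac rb-1\,.$$
Our aim is to show that $E$ is negligible.

The assumptions on $M_1$, $M_2$ and $M_3$ imply that every polynomial $g$ of degree at most three with bounded coefficients satisfies
$$|Y|\,g(r)+\int_Rg(d)\simeq\mu\,g(D)+Nq\,g(q)\,.$$
Taking $g(x)=(x-q)^2(x-D)$, we get $|Y|(r-q)^2(r-D)\simeq\int_R(d-q)^2(D-d)$, and so
$r-D\simeq(2+o(1))V$.
Taking $g(x)=(x-q)^2$, we get
$$(|Y|-\mu)(r-q)^2\simeq-V-\mu(r-D)(r+D-2q)\,,$$
and so $|Y|-\mu\simeq-(12+o(1))V$. It follows that
\begin{equation}
b\simeq r_0-(14+o(1))V\qquad\mbox{and}\qquad y\simeq x_0+(32+o(1))V.
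\label{eq-by}
\end{equation}
The choices $g(x)=1$ and $g(x)=x-q$ now give
\begin{equation}
|R|\simeq Nq+O(V)\qquad\mbox{and}\qquad\int_R(d-q)\simeq O(V)\,.
\label{eq-rest}
\end{equation}
By Proposition~\ref{prop-regular}, we have $\delta(Y)\succeq r^3b-rb^3=(1/8+o(1))y$.
On the other hand, $\delta(Y)+\delta(R)\simeq\delta^*=O(x_0)$. So (\ref{eq-by}) yields the preliminary bound
\begin{equation}
E=O(N^{-9})\,.
\label{eq-prelim}
\end{equation}

We next bound the distance of $N$ from an integer in terms of $E$.
Call a piece $Y_j$ of $R$ {\em good} if one of its points has degree $\rho_j\in[q/2,3q/2]$.
There are $O(1/q)$ good pieces. By Proposition~\ref{prop-piece}, the kernel $\rho_j^{-1}*Y_j$ is nearly $(1,b_j)$-regular with $b_j\in[0,1]$,
and the integer $n_j\in\{1,2\}$ nearest to $1+b_j$ satisfies
\begin{equation}
|1+b_j-n_j|\preceq O\left(\delta(Y_j)/q^4\right).
\label{eq-nj}
\end{equation}
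Also, $1+b_j\simeq\int_{Y_j}1/d$. On the good pieces,
$$\frac1d-\frac{2q-d}{q^2}=\frac{(d-q)^2}{q^2d}=O\left(\frac{(d-q)^2}{q^3}\right).$$
On the other pieces of $R$, we have $|d-q|>q/2$, and so $|2q-d|/q^2\le6(d-q)^2/q^3$.
Using (\ref{eq-rest}), we conclude that
$$\sum_{Y_j\ \mathrm{good}}(1+b_j)\simeq\int_R\frac{2q-d}{q^2}+O(V/q^3)\simeq N+O(V/q^3)\,.$$
Let $n$ be the sum of the integers $n_j$. By (\ref{eq-nj}),
\begin{equation}
|N-n|\preceq O(E/q^4)=O(N^8E)\,.
\label{eq-Nn}
\end{equation}
In particular, $|N-n|=o(1)$ by (\ref{eq-prelim}).

The rational functions $x_0$ and $\phi_0$ are $O(N^{-9})$, so their derivatives are $O(N^{-10})$.
By (\ref{eq-Nn}), their values at $n$ and at $N$ differ by $\preceq O(E/N^2)$.
The cographon $b^{-1}*\overline Y$ is nearly $(1,1+y)$-regular, and $0\le y=o(1)$ by (\ref{eq-by}).
We apply Lemma~\ref{lm-euclid}(b) to it with $i=0$ and with the integer $n$ in place of $N$. Since $y\succeq x_0$, we get
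$$\Sigma(Y)\preceq b^4\left(1+\phi_0+\tfrac12(y-x_0)\right)+o(E)\,.$$
By Proposition~\ref{prop-regular}, the convexity of $(1+y)^3$, and (\ref{eq-by}),
\begin{align*}
\delta(Y)&\succeq b^4\left((1+y)^3-1-\phi_0-\tfrac12(y-x_0)\right)-o(E)\\
&\succeq(b/r_0)^4\,\delta^*+\tfrac52b^4(y-x_0)-o(E)\\
&\succeq\delta^*+5V-o(E)\,.
\end{align*}
In the last step, we used that $(b/r_0)^4\simeq1-O(V)$ and $\delta^*=o(1)$.
Since $\delta(Y)+\delta(R)\simeq\delta^*$, it follows that $5V+\delta(R)\preceq o(E)$.
Thus $E\simeq0$, and $N\simeq n$ by (\ref{eq-Nn}).

From now on, it makes no difference whether the rational functions are evaluated at $N$ or at $n$.
We have $b\simeq r_0$, $y\simeq x_0$ and $\delta(Y)\simeq\delta^*$, and hence $\Sigma(Y)\simeq b^4(1+\phi_0)$.
By Lemma~\ref{lm-euclid}(c), there is a digit vector $z$ for $n$ such that $Y\simeq\overline{X_0}$.
Since $V\simeq0$, the pieces of $R$ that are not good have negligible total size, and $\rho_j\simeq q$ for the good ones.
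By (\ref{eq-nj}) and Proposition~\ref{prop-piece}, we can replace $R$ by the disjoint union of
$h$ bicliques of degree $q$ and $n-2h$ cliques of size $q$, for some integer $h\ge0$.
Then (\ref{eq-K3}) gives
$$t(K_3,W)=\tau_3-2hq^3+O(N^{-18})\,.$$
As $q^3=(8+o(1))N^{-6}$, the assumption on $t(K_3,W)$ forces $h=0$. So $W\simeq W_{n,z}$.
\end{proof}

\section{Densities of $K_3$ and $K_4$}
\label{sec-digits}

In this section, we use (\ref{eq-K3}) and (\ref{eq-K4}) to test whether the digits of $W_{N,z}$ solve a system of equations.
Fix a recursively enumerable set $U$ and a system for it from Theorem~\ref{thm-dprm}, with unknowns $\xi_1,\ldots,\xi_s$.
The implicit constants in this section depend on this system only.

\subsection{Equations in the digits}

We first express the system by a single equation. Let $\ell=2^{s+1}$.
For a sequence $\zeta_1,\zeta_2,\ldots$ of non-negative integers, set
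$$\omega_k=\sum_{i+j=k}\zeta_i\zeta_j\,.$$
The term $\zeta_{2^i}$ will represent $\xi_i$, and $\zeta_1$ will be a slack variable.
Let $E_1$ be the sum of the terms $\zeta_j$ with $j\le\ell$ and $j\notin\{1,2,4,\ldots,2^s\}$.
If $E_1=0$, then $\omega_{2^i+2^j}$ equals $2\zeta_{2^i}\zeta_{2^j}$ for $i\ne j$ and $\zeta_{2^i}^2$ for $i=j$,
where $1\le i,j\le s$. So the equations of the system can be written as $E_2=\cdots=E_p=0$,
where each $E_h$ is a linear form with integer coefficients in $1$, $u$ and the numbers $\zeta_k$ and $\omega_k$ with $k\le\ell$.

We now fix the parameters of Section~\ref{sec-cycles}. Set
$$B=N^{3p+2},\qquad A=B^{3\ell+4},\qquad m=3\ell+5,$$
and let $a_1=a_2=A$ and $a_3=\cdots=a_m=B$.
Let $N$ be a large integer, let $0\le u\le N$, and let $z$ be a digit vector.
We set $\zeta_j=z_{j+2}$ for $1\le j\le m-2$ and $\zeta_j=0$ for larger $j$. Note that $\zeta_j\le B$ and $\omega_j=O(B^2)$.
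Consider the integer
$$I=N^{3p}B\,(\zeta_1+\cdots+\zeta_\ell-N)+\sum_{h=1}^pN^{3h-3}E_h\,.$$
We claim that
\begin{equation}
I=0\quad\mbox{if and only if}\quad\zeta_1+\cdots+\zeta_\ell=N\ \mbox{ and }\ E_1=\cdots=E_p=0\,.
\label{eq-I}
\end{equation}
Indeed, let $\sigma=\max\{N,\zeta_1+\cdots+\zeta_\ell\}$. Then $\sigma\le\ell B$ and $E_h=O(\sigma^2)$.
If $\zeta_1+\cdots+\zeta_\ell\ne N$, the first term of $I$ has absolute value at least $N^{3p}B\sigma/(N+1)$,
while the second is $O(N^{3p-3}B\sigma)$. Otherwise, every $E_h$ is $O(N^2)$.
If $I=0$, the first non-zero $E_h$ would be divisible by $N^3$, so there is none. This proves (\ref{eq-I}).

Collecting terms, we write
$$I=\beta_0+\sum_{k=1}^\ell(\alpha_k\omega_k+\beta_k\zeta_k)\,.$$
For $k\ge1$, the coefficients $\alpha_k$ and $\beta_k$ are integer polynomials in $N$, with $\alpha_k=O(B/N^2)$ and $\beta_k=O(B^2/N^2)$.
The term $\beta_0$ is an integer polynomial in $N$ and $u$ of degree at most one in $u$, and $\beta_0=O(B^2)$.
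In particular, $I=O(B^3/N^2)$.

We will read $I$ from the fractional part of a quadratic polynomial. For $\vartheta\in(0,1)$, define
$$T_\vartheta(c)=\frac{1}{\gamma+\gamma^{-1}}\left(\beta_0+\sum_{k=1}^\ell\gamma^k\left(\alpha_kc^2+\beta_kc\right)\right),
\qquad\mbox{where }\gamma=-\vartheta^{-3}.$$
The following expressions are polynomials in $u$ and two further variables $t_3$ and $t_4$, with coefficients in $\QQ(N)$:
\begin{align*}
Y_3&=\frac{t_3-\tau_3}{2}\,,&Y_4&=\frac{8DY_3-t_4+\tau_4}{6}\,,\\
\hat c&=\frac{r_1Y_3-Y_4}{r_1r_2^3}\,,&\hat T&=B^3\left(T_{x_2}(\hat c)+B^{3\ell}+\frac{Y_4}{r_1^4}\right).
\end{align*}
Set $Q=\hat c^{\,2}+\hat T^2$, and let $Q(N,u,W)$ be the value of $Q$ for $t_3=t(K_3,W)$ and $t_4=t(K_4,W)$.
The degree of $Q$ in $u$ is at most two.

\begin{lemma}
\label{lm-test}
There is $N_0$ such that the following holds.
\begin{enumerate}
\item[(a)] If $u\in U$, then for every integer $N$ that is large enough in terms of $u$,
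there is a digit vector $z$ with $Q(N,u,W_{N,z})=O(N^{-4})$.
\item[(b)] If $u\notin U$ and $N\ge\max\{N_0,u\}$ is an integer, then $Q(N,u,W_{N,z})\ge1/2$ for every digit vector $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta$ be the positive solution of $\theta=1/(B+\theta)$. Set $\gamma=-\theta^{-3}$, $\gamma'=\theta^3$,
$\Delta=\gamma-\gamma'=\gamma+\gamma^{-1}$, and
$$c=\sum_{j\ge1}\zeta_j\gamma^{-j}.$$
Then $|\Delta|=(1+o(1))B^3$, $c=O(B^{-2})$ and $c^2=\sum_j\omega_j\gamma^{-j}$. Hence
$$T_\theta(c)=\frac1\Delta\left(\beta_0+\sum_{k=1}^\ell\sum_{j\ge1}(\alpha_k\omega_j+\beta_k\zeta_j)\gamma^{k-j}\right).$$
The numbers $\gamma+\gamma'=-B^3-3B$ and $\gamma\gamma'=-1$ are integers, so $(\gamma^i-\gamma'^{\,i})/\Delta$ is an integer for every $i\ge1$.
It follows that, for every non-zero integer $i$, the number $\gamma^i/\Delta$ differs from an integer by $O(B^{-3})/\Delta$.
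The terms with $j=k$ together with $\beta_0$ add up to $I$. Every other coefficient $\alpha_k\omega_j+\beta_k\zeta_j$ is
an integer of order $O(B^3/N^2)$, and boundedly many of them are non-zero. Therefore
\begin{equation}
T_\theta(c)\in\ZZ+\frac{I+O(N^{-2})}{\Delta}\,.
\label{eq-frac}
\end{equation}

We now evaluate $\hat c$ and $\hat T$ at $W_{N,z}$. By (\ref{eq-K3}) and (\ref{eq-K4}),
$$Y_3=\sum_{i=1}^m(-1)^iz_ir_i^3\qquad\mbox{and}\qquad Y_4=\sum_{i=1}^m(-1)^iz_ir_i^4\,.$$
As $r_2/r_1=x_1\le1/A$, we get $Y_4/r_1^4=-z_1+O(A^{-3})$. The digit $z_1$ cancels in $\hat c$:
$$\hat c=\sum_{i=2}^m(-1)^iz_i\left(\frac{r_i}{r_2}\right)^3\left(1-\frac{r_i}{r_1}\right).$$
For $3\le i\le m$, we have $|x_{i-1}-\theta|=x_{i-1}\theta\,|x_i-\theta|\le B^{-2}|x_i-\theta|$.
So $|x_i-\theta|\le B^{-2(m-i)-1}$ for $2\le i\le m$, and
$$\frac{r_{j+2}}{r_2}=x_2\cdots x_{j+1}=\theta^j+O(B^{-m})\qquad\mbox{for }1\le j\le m-2\,.$$
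Since $B^{1-m}=1/A$, it follows that
\begin{equation}
\hat c=(1-x_1)z_2+c+O(1/A)\,.
\label{eq-chat}
\end{equation}
When the argument has absolute value at most one and $\vartheta$ lies between $\theta$ and $x_2$,
the function $T_\vartheta$ and its derivative are $O(B^{3\ell-1})$, and its derivative with respect to $\vartheta$ is $O(B^{3\ell})$.
If $z_2=0$, this gives $T_{x_2}(\hat c)=T_\theta(c)+O(B^{-5})$, and so
\begin{equation}
\hat T=B^3\left(T_\theta(c)+B^{3\ell}-z_1\right)+O(B^{-2})\,.
\label{eq-That}
\end{equation}

Suppose that $u\in U$, and let $\xi_1,\ldots,\xi_s$ be a solution of the system.
For large $N$, set $\zeta_{2^i}=\xi_i$ for $i=1,\ldots,s$ and $\zeta_1=N-\xi_1-\cdots-\xi_s$, and let $z_2$ and all other $\zeta_j$ be zero.
Then $I=0$ by (\ref{eq-I}). Let $z_1$ be the integer nearest to $T_\theta(c)+B^{3\ell}$.
Since $0\le z_1\le A/2$ and $\zeta_j\le N\le B/2$, this defines a digit vector.
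By (\ref{eq-frac}), (\ref{eq-chat}) and (\ref{eq-That}), both $\hat c$ and $\hat T$ are $O(N^{-2})$. This proves (a).

Suppose that $u\notin U$. If $z_2\ge1$, then $\hat c\ge1-o(1)$ by (\ref{eq-chat}). Let $z_2=0$.
By (\ref{eq-I}), the integer $I$ is non-zero, and $I=o(|\Delta|)$.
So (\ref{eq-frac}) shows that $T_\theta(c)$ has distance at least $(1-o(1))B^{-3}$ from every integer.
By (\ref{eq-That}), we get $|\hat T|\ge1-o(1)$. This proves (b).
\end{proof}

\subsection{The set $S_4$}

It remains to combine the assumptions of Lemma~\ref{lm-rigid} and the test from Lemma~\ref{lm-test} into one inequality.

\begin{theorem}
\label{thm-main}
For every recursively enumerable set $U\subseteq\NN$, there are polynomials $P_0$, $P_1$ and $P_2$ in eleven variables
with integer coefficients such that the following holds for every $u\in\NN$.
If $u\notin U$, then $P_0+uP_1+u^2P_2$ is non-negative on $S_4$.
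If $u\in U$, then it is negative at the point of $S_4$ given by some cographon.
In particular, no algorithm decides whether a given integer polynomial is non-negative on $S_4$.
\end{theorem}

\begin{proof}
The partial derivatives of $Q$ are bounded by a power of $N$ when $N$ is large, $0\le u\le N$ and $t_3,t_4\in[0,1]$.
So there is $c>0$ such that, in this range, changing each of $N$, $t_3$ and $t_4$ by at most $N^{-c}$ changes $Q$ by at most $1/4$.
Fix an integer $K\ge\max\{N_0,4\}$ for which Lemma~\ref{lm-rigid} holds with this $c$ and the last statement holds for $N\ge K$.

For a graphon $W$, define a real number $N=N(W)$ by
\begin{equation}
N=\frac{2(M_2-M_1^2)}{M_2-M_1^2-2(M_3-M_1M_2)}\,,\qquad\mbox{where }M_j=M_j(W).
\label{eq-N}
\end{equation}
The degrees of $W_{N,z}$ take exactly the two values $D$ and $q$, so this graphon satisfies
$M_3-M_1M_2=(D+q)(M_2-M_1^2)$ and $M_2>M_1^2$.
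Since $D+q=1/2-1/N$ by (\ref{eq-sizes}), formula (\ref{eq-N}) returns the parameter $N$ for $W_{N,z}$.

Let $\Psi$ be the sum of the squares of the six numbers (\ref{eq-six}), and set
$$F=N^{2K}\Psi+N^{14}\left(t(K_3,W)-\tau_3\right)^2+Q(N,u,W)+\frac{K+u+1}{N^2}-\frac1N\,,$$
where $N=N(W)$ throughout.

Suppose that $F$ is defined and negative for some graphon $W$.
Then $(K+u+1)/N^2<1/N$, so $N>K+u+1$. Each of the first three terms of $F$ is less than $1/N<1/4$.
Hence $W$ satisfies the assumptions of Lemma~\ref{lm-rigid}, which gives an integer $n\ge K+u$ and a digit vector $z$.
By the choice of $c$, we have $Q(n,u,W_{n,z})<1/2$. So $u\in U$ by Lemma~\ref{lm-test}(b).

Conversely, let $u\in U$, let $N$ be a large integer, and let $W=W_{N,z}$ be the cographon from Lemma~\ref{lm-test}(a).
By Proposition~\ref{prop-values}, the first term of $F$ vanishes and the second is $O(N^{-22})$. The third is $O(N^{-4})$.
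So $F$ is defined and negative if $N$ is large enough.

Finally, we clear the denominators. The expression $F$ is a polynomial in $u$ and the eleven $4$-vertex densities
with coefficients in $\QQ(N)$, and its degree in $u$ is at most two.
Let $g\in\ZZ[N]$ be a non-zero multiple of the denominators of all rational functions of $N$ that occur in $F$.
Then $g^2F$ is a polynomial in all its variables, and it vanishes where $g=0$.
Substitute (\ref{eq-N}) for $N$, and multiply by a sufficiently high even power of the denominator of (\ref{eq-N}) and by a positive integer.
The result is an integer polynomial $P_0+uP_1+u^2P_2$ that vanishes where that denominator or $g(N)$ does,
and that has the sign of $F$ elsewhere.
As $g(N)\ne0$ for large $N$, this polynomial has the required properties.
The last assertion follows by choosing a set $U$ that is not recursive.
\end{proof}

\section{Descriptions of the set $S_4$}
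\label{sec-concl}

We close with some consequences of Theorem~\ref{thm-main}.
Since $S_4$ is a linear image of $S_k$ for every $k\ge4$, the theorem extends to all these sets.
It can also be stated in the form used in~\cite{hn}. There, $t(H,G)$ is the probability that a random map
from $V(H)$ to $V(G)$ is a homomorphism.

\begin{corollary}
\label{cor-hom}
There is a fixed list of graphs $H_1,\ldots,H_k$, all of whose components have at most four vertices,
such that no algorithm decides, given integers $c_1,\ldots,c_k$, whether
$c_1t(H_1,G)+\cdots+c_kt(H_k,G)\ge0$ holds for every graph $G$.
\end{corollary}

\begin{proof}
Express the $4$-vertex densities in $P_0$, $P_1$ and $P_2$ through the numbers $t(H,W)$.
A product of such numbers equals $t(H',W)$ for the disjoint union $H'$ of the corresponding graphs.
An inequality of this form holds for all graphs if and only if it holds for all graphons~\cite{ls06}.
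\end{proof}

The next corollary makes precise that the descriptions of the projections of $S_3$ in~\cite{hlnps,gghhkv}
have no analogue for $S_4$.

\begin{corollary}
\label{cor-pieces}
There is no semialgebraic set $Z\subseteq\RR^{11}\times\RR$, defined over $\QQ$, such that
$S_4$ is the closure of $\{x:(x,j)\in Z\mbox{ for some }j\in\ZZ\}$.
\end{corollary}

\begin{proof}
Suppose that $Z$ exists. An integer polynomial $P$ takes a negative value on $S_4$ if and only if the set
$\{j\in\RR:(x,j)\in Z\mbox{ and }P(x)<0\mbox{ for some }x\}$ contains an integer.
By Tarski's theorem~\cite{tarski}, this set can be computed as a finite union of points and intervals with algebraic ends.
So the condition is decidable, contrary to Theorem~\ref{thm-main}.
\end{proof}

Because the counterexamples in Theorem~\ref{thm-main} are cographons, the result transfers to other structures.

\begin{corollary}
\label{cor-perm}
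No algorithm decides whether a given integer polynomial is non-negative on all limits of the vectors
of densities of the $24$ patterns of order four in permutations of growing order.
\end{corollary}

\begin{proof}
The density of a $4$-vertex graph in the inversion graph of a permutation is a sum of densities of patterns of order four.
Substitute these sums into $P_0+uP_1+u^2P_2$. If $u\notin U$, the result is non-negative on all limits.
Direct and skew sums of permutations correspond to disjoint unions and joins of inversion graphs, so
every cographon of size one is a limit of inversion graphs. Hence the result takes a negative value if $u\in U$.
\end{proof}

Theorem~\ref{thm-main} also shows that four vertices are universal.
A false inequality between homomorphism densities is refuted by a finite graph, so the codes of false inequalities
with rational coefficients form a recursively enumerable set.
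Taking this set as $U$, we can translate any such inequality, whatever the order of its graphs, into an equivalent
polynomial inequality between $4$-vertex densities.
Likewise, every sound and effective proof system, and in particular any effective extension of the flag algebra calculus,
misses some true polynomial inequality between $4$-vertex densities.

Let us finally say what the theorem does not give.
The polynomials that we construct have very large degree. We do not know whether linear inequalities on $S_4$
are decidable, or whether membership of a rational point in $S_4$ is decidable.
Our argument also says nothing about particular projections of $S_4$, such as the one to the plane of $K_4$ and $\overline{K_4}$.
The only smaller number that could replace four in Theorem~\ref{thm-main} is three.
The results of~\cite{razborov,hlnps,gghhkv} suggest that it cannot, but we do not prove this here.

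\end{document}
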